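\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\calg}{\mathcal{G}}
\newcommand{\Rep}{\mathcal{R}(C,\xi)}
\newcommand{\Hom}{\mathcal{R}(\Omega,G)}
\newcommand{\Map}{\mathrm{Map}^{\bullet}(X,BG)}
\newcommand{\MapG}{\mathrm{Map}^{\bullet}_G(E,EG)}
\newcommand{\bp}{\tilde *}

\title{Holonomy and groupoids: a short proof of Hausmann's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hausmann proved that holonomy makes the space of representations of a locally trivial groupoid on a principal $G$-bundle into a principal bundle under the pointed gauge group. We give a short proof, which describes a representation by its holonomy and a system of local sections. It needs no uniform structures, and it removes the assumption that $G$ has small invariant neighbourhoods.
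\end{abstract}

\tableofcontents

\section{Presentation of the results}\label{S:intro}

Let $X$ be a locally compact space with base point $*$. As in Bourbaki, compact and locally compact spaces are Hausdorff. All function spaces carry the compact-open topology.

Let $C$ be a Hausdorff topological groupoid with object space $X$, source $\alpha$ and target $\beta$. The product $dc$ is defined when $\alpha(d)=\beta(c)$. Put $C_*:=\alpha^{-1}(*)$, and let $\Omega$ be the group of arrows from $*$ to $*$. We assume throughout that $C$ is \emph{locally trivial and numerable}: the map $\beta:C_*\to X$ has continuous sections over the members of a numerable open cover. It is then a numerable principal $\Omega$-bundle, since a section $s$ gives the trivialisation $u\mapsto(\beta(u),s(\beta(u))^{-1}u)$.

Let $G$ be any topological group. Let $\xi=(p:E\to X)$ be a numerable principal $G$-bundle, with a base point $\bp$ over $*$. A \emph{representation} of $C$ on $\xi$ is a continuous map $w$ from $C\times_XE:=\{(c,z)\mid\alpha(c)=p(z)\}$ to $E$ such that
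\begin{enumerate}
\item $p(w(c,z))=\beta(c)$;
\item $w(dc,z)=w(d,w(c,z))$, and units act as the identity;
\item $w(c,zg)=w(c,z)g$ for $g\in G$.
\end{enumerate}
Write $\Rep$ for the space of representations and $\Hom$ for the space of continuous homomorphisms $\Omega\to G$. The \emph{holonomy} $h(w)\in\Hom$ is defined by $w(c,\bp)=\bp\cdot h(w)(c)$.

The \emph{gauge group} $\calg$ is the group of $G$-maps $E\to E$ over the identity of $X$. It acts on $\Rep$ by $w^\chi(c,z):=\chi^{-1}(w(c,\chi(z)))$. Let $\calg_1$ be the subgroup fixing $\bp$.

Let $EG\to BG$ be Milnor's universal bundle. A pointed classifying map $\nu_C:X\to B\Omega$ for $C_*$ gives a map
\[
n:\Hom\to\Map,\qquad n(\phi):=B\phi\circ\nu_C,
\]
to the space of pointed maps; it is written out in \S\ref{S:milnor}. Let $\Map_\xi$ consist of the pointed maps that induce $\xi$, that is, are covered by a pointed $G$-map $E\to EG$. Put $\Hom_\xi:=n^{-1}(\Map_\xi)$. (One may ignore the base points of the total spaces when $G$ is path-connected. That convention is treated for all $G$ in \S\ref{S:base}.)

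A space is \emph{semi-locally contractible} if each point has a neighbourhood whose inclusion is homotopic to a constant map. Here is the main theorem of \cite{Ha}, whose lettering we keep.

\begin{Theorem}[Theorem B]
If $\Map_\xi$ is semi-locally contractible, then $h:\Rep\to\Hom_\xi$ is a principal $\calg_1$-bundle.
\end{Theorem}

Hausmann also assumes that $G$ is SIN, i.e.\ that its identity has a basis of conjugation-invariant neighbourhoods. We do not need this. The homotopical hypothesis cannot be dropped (\S\ref{S:torus}). In the following case, which is a corollary in \cite{Ha}, an explicit formula replaces it.

\begin{Proposition}\label{P:lie}
If $X$ is compact and $G$ is a compact Lie group, then $h:\Rep\to\Hom_\xi$ is a principal $\calg_1$-bundle.
\end{Proposition}

The two companions of Theorem B follow, again for arbitrary $G$.

\begin{Theorem}[Theorem C]
Under the hypothesis of Theorem B, $h$ induces a homeomorphism $\Rep/\calg_1\to\Hom_\xi$. For $G$ path-connected, it also induces a homeomorphism $\Rep/\calg\to\Hom_\xi/G$, where $G$ acts by conjugation.
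\end{Theorem}

\begin{Theorem}[Theorem D]
If $\{*\}\subset X$ is a cofibration, the homotopy fibre of $n:\Hom_\xi\to\Map_\xi$ is homotopy equivalent to $\Rep$.
\end{Theorem}

The difficulty is that $E$ and $C$ need not be locally compact, so composition and evaluation are not obviously continuous. The proof in \cite{Ha}, the only one we know in this generality, builds uniform structures on three function spaces and compares them with the compact-open topologies. It then proves that Milnor's functors are continuous, and checks the axioms of a principal bundle one by one. We omit all of this. Equivariance removes the $G$-direction of $E$, and keeping the holonomy as a separate coordinate removes the $\Omega$-direction of $C$. What remains are maps defined on open subsets of $X$, where the exponential law applies.

Several ideas are borrowed. The local sections attached to a representation appear in \cite[\S2]{Ha}, following Ehresmann \cite{Eh}. The map $n$ and the use of homotopy invariance to obtain local sections of $h$ are also Hausmann's. So is the comparison of $\Rep$ with the space $\MapG$ of pointed $G$-maps, which he makes after Theorem B and we make before it. Such spaces of $G$-maps were studied by Gottlieb \cite{Go}, and similar comparisons for flat connections are in \cite{Ra,BR}. Describing gauge groups by local data is standard (see \cite{Wo}), and the transport in Lemma \ref{L:fib} is a lifting function in the sense of Hurewicz \cite{Hz}. No result of \cite{Ha} is assumed.

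Frames are introduced in \S\ref{S:frames}, topologised in \S\ref{S:top} and related to $BG$ in \S\ref{S:milnor}. The theorems are deduced in \S\ref{S:proofs}, and \S\ref{S:ex} contains Proposition \ref{P:lie} and two examples.

\section{Representations and frames}\label{S:frames}

For $y,z$ in the same fibre of a principal $G$-bundle, define $\gamma(y,z)\in G$ by $y=z\,\gamma(y,z)$. The map $\gamma$ is continuous.

Since $C_*\to X$ is numerable, there is a countable partition of unity $(\lambda_i)_{i\ge1}$ with continuous sections $s_i:U_i\to C_*$ over the sets $U_i:=\{\lambda_i>0\}$ \cite[Ch.~4, 12.1]{Hu}. Add a section $s_0$ near $*$, right-translated so that $s_0(*)$ is the unit. Choose a continuous $\lambda_0:X\to[0,1]$ supported in its domain with $\lambda_0(*)=1$, and multiply the other $\lambda_i$ by $1-\lambda_0$. From now on $i\ge0$, and $U_i=\{\lambda_i>0\}$ refers to this new partition.

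For an arrow $c$ from $x\in U_i$ to $y\in U_j$, and for $x\in U_i\cap U_j$ respectively, put
\[
c_{ji}:=s_j(y)^{-1}c\,s_i(x)\in\Omega,\qquad
\omega_{ji}(x):=s_j(x)^{-1}s_i(x)\in\Omega .
\]
Given $\phi\in\Hom$, a \emph{$\phi$-frame} is a sequence of continuous sections $\sigma_i:U_i\to E$ with
\begin{equation}\label{E:frame}
\sigma_0(*)=\bp,\qquad
\sigma_i(x)=\sigma_j(x)\,\phi(\omega_{ji}(x))\quad(x\in U_i\cap U_j).
\end{equation}

\begin{Lemma}\label{L:frames}
The formula $\sigma_i(x):=w(s_i(x),\bp)$ is a bijection from the representations with holonomy $\phi$ onto the $\phi$-frames. Its inverse is given, for $c$ from $x\in U_i$ to $y\in U_j$ and $z$ over $x$, by
\begin{equation}\label{E:w}
w(c,z)=\sigma_j(y)\,\phi(c_{ji})\,\gamma(z,\sigma_i(x)).
\end{equation}
For $\chi\in\calg_1$, the representation $w^\chi$ has holonomy $\phi$ and frame $(\chi^{-1}\circ\sigma_i)$.
\end{Lemma}

\begin{proof}
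If $w$ has holonomy $\phi$, then
\[
w(c,\sigma_i(x))=w(c\,s_i(x),\bp)=w(s_j(y)\,c_{ji},\bp)=\sigma_j(y)\,\phi(c_{ji}).
\]
This gives \eqref{E:w}. Taking $c$ to be a unit gives \eqref{E:frame}.

Conversely, start from a $\phi$-frame. Since $c_{lk}=\omega_{lj}(y)\,c_{ji}\,\omega_{ik}(x)$, condition \eqref{E:frame} makes \eqref{E:w} independent of $i$ and $j$. So $w$ is well defined, continuous and $G$-equivariant. Units act trivially (take $j=i$), and $w$ is multiplicative because $(dc)_{ki}=d_{kj}c_{ji}$. Now put $z=\bp$ and $i=0$. Taking $c\in\Omega$ and $j=0$ shows that $h(w)=\phi$, and taking $c=s_j(y)$ returns $\sigma_j$.

The last assertion follows from $w^\chi(c,\bp)=\chi^{-1}(w(c,\bp))$.
\end{proof}

\section{The topology of $\calg$ and $\Rep$}\label{S:top}

Consider a family $(f_t)$ of continuous maps $Z\to Y$, indexed by a space $T$. Call it \emph{continuous} if $t\mapsto f_t$ is continuous, and \emph{jointly continuous} if $(t,z)\mapsto f_t(z)$ is. We use the exponential law \cite[Ch.~X, \S3.4]{Bo} in the following form.
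\begin{itemize}
\item[(a)] A family is continuous if it is jointly continuous on $T\times K$ for every compact $K\subset Z$.
\item[(b)] A continuous family is jointly continuous on $T\times L$ for every locally compact subspace $L\subset Z$.
\end{itemize}
As $\Omega$ is Hausdorff, we may apply (b) to images of compact neighbourhoods, and get:
\begin{itemize}
\item[(c)] If $L$ is locally compact and $k:L\to\Omega$ is continuous, then $(\phi,l)\mapsto\phi(k(l))$ is continuous on $\Hom\times L$.
\end{itemize}

\begin{Lemma}\label{L:exp}
A family of $G$-maps from $E$ to a $G$-space is continuous if and only if it is jointly continuous. Consequently $\calg$ is a topological group.
\end{Lemma}

\begin{proof}
One direction is (a). For the other, let $\sigma$ be a section of $\xi$ over an open set $V$. Over $V$ we have $F_t(z)=F_t(\sigma(pz))\,\gamma(z,\sigma(pz))$, and (b) applies to $\sigma(V)\cong V$. Hence $\chi'(\chi(z))$ and $\chi^{-1}(z)=z\,\gamma(z,\chi(z))$ are continuous in $(\chi',\chi,z)\in\calg\times\calg\times E$. Now apply (a).
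\end{proof}

\begin{Lemma}\label{L:cont}
A family $(w_t)$ of representations is continuous if and only if its holonomies $\phi_t$ form a continuous family and each section $\sigma_i^t$ of its frames is jointly continuous.
\end{Lemma}

\begin{proof}
Suppose $(w_t)$ is continuous. Restriction to $\Omega\times\{\bp\}$ shows that $(\phi_t)$ is continuous. Applying (b) to $s_i(U_i)\times\{\bp\}\cong U_i$ shows that $\sigma_i^t$ is jointly continuous.

Conversely, let $K\subset C\times_XE$ be compact. It is covered by the open, hence locally compact, subsets $K_{ij}$ where $\alpha(c)\in U_i$ and $\beta(c)\in U_j$. On $T\times K_{ij}$ all three factors of \eqref{E:w} are continuous, the middle one by (c). Conclude by (a).
\end{proof}

These lemmas and the last assertion of Lemma \ref{L:frames} show that $h$ and the action of $\calg_1$ on $\Rep$ are continuous. We say that $h$ is \emph{trivial over} a subspace $S\subset\Hom$ if there is a $\calg_1$-equivariant homeomorphism $S\times\calg_1\to h^{-1}(S)$ over $S$.

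\begin{Proposition}\label{P:triv}
If $h$ has a continuous section $\phi\mapsto w_\phi$ over $S$, then it is trivial over $S$.
\end{Proposition}

\begin{proof}
The map $(\phi,\chi)\mapsto w_\phi^{\,\chi}$ is continuous and equivariant. Let $w$ have holonomy $\phi\in S$, and let $\sigma^w$ and $\sigma^\phi$ be the frames of $w$ and $w_\phi$. By Lemma \ref{L:frames}, $w=w_\phi^{\,\chi}$ means that $\chi\circ\sigma_i^w=\sigma_i^\phi$ for all $i$, that is,
\[
\chi(z)=\sigma_i^\phi(pz)\,\gamma(z,\sigma_i^w(pz))\qquad(pz\in U_i).
\]
Both frames satisfy \eqref{E:frame}, so this defines exactly one $\chi\in\calg_1$. By Lemma \ref{L:cont}, the right side is continuous in $(w,z)$. So the inverse map $w\mapsto(h(w),\chi)$ is continuous.
\end{proof}

\section{Frames and Milnor's classifying space}\label{S:milnor}

The points of $EG$ are the finite formal convex combinations $\sum_{j\ge0}t_jg_j$ with $g_j\in G$. The topology is the coarsest one making each $t_j$ continuous, and each $g_j$ continuous where $t_j>0$. The base point has $t_0=1$ and $g_0=e$. We use two classical facts \cite[Ch.~4, \S11 and 9.9]{Hu}:
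\begin{itemize}
\item $\pi:EG\to BG=EG/G$ is a numerable principal bundle;
\item homotopic maps pull a numerable principal bundle back to isomorphic bundles.
\end{itemize}

Define $\tilde n_i:\Hom\times U_i\to EG$ by
\[
\tilde n_i(\phi,x):=\sum_j\lambda_j(x)\,\phi(\omega_{ji}(x)).
\]
These maps are continuous by (c). They satisfy the analogue of \eqref{E:frame}: the point $\tilde n_0(\phi,*)$ is the base point, and $\tilde n_i(\phi,x)=\tilde n_j(\phi,x)\,\phi(\omega_{ji}(x))$. Hence $n(\phi)(x):=\pi(\tilde n_i(\phi,x))$ defines a continuous map $n:\Hom\to\Map$. For $G=\Omega$ and $\phi=\mathrm{id}$ one obtains the classifying map $\nu_C$, and in general $n(\phi)=B\phi\circ\nu_C$.

Let $q:\MapG\to\Map$ send a $G$-map to the map it covers. It is continuous by Lemma \ref{L:exp}.

\begin{Lemma}\label{L:pull}
The space $\Rep$ is homeomorphic, over $\Hom$, to the fibre product $\{(\phi,F)\mid n(\phi)=q(F)\}$. In particular, the image of $h$ is $\Hom_\xi$.
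\end{Lemma}

\begin{proof}
Relate a $\phi$-frame $\sigma$ to a pointed $G$-map $F$ covering $n(\phi)$ by the equations $F(\sigma_i(x))=\tilde n_i(\phi,x)$. Each determines the other: for any $z$ over $x\in U_i$,
\[
F(z)=\tilde n_i(\phi,x)\,\gamma(z,\sigma_i(x)),\qquad
\sigma_i(x)=z\,\gamma(\tilde n_i(\phi,x),F(z)).
\]
The relations between the $\tilde n_i$ show that the first formula is independent of $i$ and pointed, and that the second gives a frame. When $\phi$ varies continuously, both formulas preserve joint continuity (in the second, take $z$ in a local section of $\xi$). Now apply Lemmas \ref{L:frames}, \ref{L:exp} and \ref{L:cont}.
\end{proof}

\begin{Lemma}\label{L:fib}
The map $q$ has the homotopy lifting property for all spaces.
\end{Lemma}

\begin{proof}
Let $I=[0,1]$. The two endpoint maps $BG^I\to BG$ are homotopic, so they induce isomorphic bundles. An isomorphism assigns to a path $\eta$ and a point $y\in EG$ over $\eta(0)$ a point $\Lambda(\eta,y)$ over $\eta(1)$, continuously and $G$-equivariantly. On constant paths, $\Lambda$ is a gauge transformation $\theta$ of $EG$. After replacing $\Lambda(\eta,y)$ by $\Lambda(\eta,\theta^{-1}y)$, we have $\Lambda(\eta,y)=y$ for $\eta$ constant.

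Let $(f_{t,s})$, with $(t,s)\in T\times I$, be a homotopy in $\Map$, and let $(F_t)$ be a continuous lift of $(f_{t,0})$. By (b), the path $\eta_{t,s,x}:r\mapsto f_{t,rs}(x)$ depends continuously on $(t,s,x)$. By Lemma \ref{L:exp},
\[
F_{t,s}(z):=\Lambda(\eta_{t,s,p(z)},F_t(z))
\]
is then a continuous family of $G$-maps covering $(f_{t,s})$. The path $\eta_{t,s,x}$ is constant when $s=0$ or $x=*$. So $F_{t,0}=F_t$, and every $F_{t,s}$ is pointed.
\end{proof}

\section{Proof of Theorems B, C and D}\label{S:proofs}

\begin{Proposition}\label{P:null}
Let $S\subset\Hom$ be a subspace meeting $\Hom_\xi$. If $n|_S$ is homotopic in $\Map$ to a constant map, then $h$ is trivial over $S$.
\end{Proposition}

\begin{proof}
Choose $\phi_0\in S\cap\Hom_\xi$. Then $n|_S$ is homotopic to the constant map with value $n(\phi_0)$, which lifts through $q$. By Lemma \ref{L:fib}, $n|_S$ lifts too. By Lemma \ref{L:pull}, such a lift is a continuous section of $h$ over $S$. Apply Proposition \ref{P:triv}.
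\end{proof}

\paragraph{Proof of Theorem B.}
Given $\phi\in\Hom_\xi$, take a neighbourhood $W$ of $n(\phi)$ in $\Map_\xi$ whose inclusion is homotopic to a constant map. Proposition \ref{P:null} applies to the neighbourhood $S:=n^{-1}(W)$ of $\phi$ in $\Hom_\xi$. \qed

\paragraph{Proof of Theorem C.}
The first assertion is immediate from Theorem B. For the second we argue as in \cite{Ha}. Let $G$ be path-connected, and let $(g_t)$ be a path from $e$ to a given $g\in G$. Take a local section $\sigma$ of $\xi$ through $\bp$, and a continuous $\mu:X\to I$ supported in its domain with $\mu(*)=1$. The formula $\chi(\sigma(x)k):=\sigma(x)g_{\mu(x)}k$, extended by the identity, defines $\chi\in\calg$ with $\chi(\bp)=\bp g$.

For any $\chi\in\calg$ with $\chi(\bp)=\bp g$ one has $h(w^\chi)=g^{-1}h(w)g$. Thus $\Hom_\xi$ is stable under conjugation, and the fibres of $\Rep\to\Hom_\xi/G$ are the $\calg$-orbits. This map is continuous, open and onto, so it induces a homeomorphism. \qed

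\paragraph{Proof of Theorem D.}
By Lemmas \ref{L:pull} and \ref{L:fib}, $\Rep$ is the pull-back along $n$ of a fibration with total space $T:=\MapG$. It therefore suffices to contract $T$ (compare \cite{Go}).

The numerable bundle $(E\times EG)/G\to X$ has contractible fibre $EG$, so it is a Hurewicz fibration and a homotopy equivalence \cite{Do}. Such a map has the lifting property for closed cofibrations, and
\[
T\times(X\times\partial I\,\cup\,\{*\}\times I)\subset T\times X\times I
\]
is a closed cofibration \cite{St}. Lifts of the projection $T\times X\times I\to X$ to $(E\times EG)/G$ are the same as jointly continuous families $(H_{F,s})$ of $G$-maps $E\to EG$. Fix $F_0\in T$. By Lemma \ref{L:exp} we may prescribe that $H_{F,0}=F$, that $H_{F,1}=F_0$, and that every $H_{F,s}$ be pointed. The resulting family contracts $T$. \qed

\section{Examples and applications}\label{S:ex}

\subsection{Compact Lie groups}

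We prove Proposition \ref{P:lie} by the familiar device of averaging and retracting, which is used to show that nearby vector bundles are isomorphic.

Embed $G$ in some $O(m)$, and give the $m\times m$ matrices the Hilbert--Schmidt norm. For small $\varepsilon>0$, the nearest-point retraction $r$ onto $G$ is defined and continuous on the $\varepsilon$-neighbourhood of $G$. It commutes with left and right multiplication by $G$.

As $X$ is compact, we may take the partition $(\lambda_i)$ finite, with each $s_i$ defined on the closure of $U_i$. All values of the $\omega_{ki}$ then lie in a compact set $K\subset\Omega$. Let $\sigma$ be a $\phi_0$-frame, and let $S$ be the open set of those $\phi$ with $\|\phi-\phi_0\|<\varepsilon$ on $K$. For $\phi\in S$ define, on $U_i$,
\[
a_i^\phi:=\sum_k\lambda_k\,\phi_0(\omega_{ik})\,\phi(\omega_{ki}),
\qquad \sigma_i^\phi:=\sigma_i\cdot r(a_i^\phi).
\]
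Here $\|a_i^\phi-1\|<\varepsilon$, $a_0^\phi(*)=1$ and $a_i^\phi=\phi_0(\omega_{ij})\,a_j^\phi\,\phi(\omega_{ji})$. Hence $\sigma^\phi$ is a $\phi$-frame, and it is jointly continuous by (c). By Lemma \ref{L:cont} and Proposition \ref{P:triv}, $h$ is trivial over $S$. \qed

\subsection{The infinite torus}\label{S:torus}

Hausmann asks whether $\Map_\xi$ is always semi-locally contractible. It is not, and without that hypothesis Theorem B fails.

Let $C=\mathbb{R}\times X$ be the groupoid of the translation action of $\mathbb{R}$ on $X=\mathbb{R}/\mathbb{Z}$, so that $\Omega=\mathbb{Z}$. Let $G=(S^1)^{\mathbb{N}}$, and let $\xi$ be trivial. Every $g\in G$ equals $\psi(1)$ for some one-parameter subgroup $\psi$. The representation $w((t,x),(x,k)):=(x+t,\psi(t)k)$ has holonomy $1\mapsto g$. Thus $\Hom_\xi\cong G$.

Suppose $g\mapsto w_g$ were a continuous section of $h$ over a neighbourhood $V$ of $e$. The $G$-coordinate of $w_g((t,0),\bp)$, for $t\in I$, would be a homotopy from a constant map to the inclusion $V\subset G$. This is impossible, because $V$ contains a circle factor, which is a retract of $G$.

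\subsection{Base points}\label{S:base}

Let $M'$ be the space of pointed maps $X\to BG$ that induce $\xi$ as an unpointed bundle, and put $R':=n^{-1}(M')$. If $G$ is path-connected, the gauge transformations built in the proof of Theorem C show that $M'=\Map_\xi$. The two conventions then agree.

For arbitrary $G$, suppose that $M'$, rather than $\Map_\xi$, is semi-locally contractible. By Proposition \ref{P:null}, each point of $R'$ has a neighbourhood over which $h$ is either trivial or has empty fibres. So $h$ is again a principal $\calg_1$-bundle over its image $\Hom_\xi$, which is open and closed in $R'$.

The image can be smaller than $R'$. Take $C$ as in \S\ref{S:torus}, $G$ discrete, and $\xi$ with non-central monodromy $g$. Uniqueness of path lifting leaves exactly one representation, whereas $R'$ is the conjugacy class of $g$. This is why Theorem B must be read with pointed bundles.

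\end{document}
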